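\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\newcommand{\CM}{\mathcal M}
\newcommand{\CB}{\mathcal B}
\newcommand{\hh}{\mathfrak h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{clm}{Claim}
\newenvironment{clmproof}{\begin{proof}[Proof of the claim]}{\end{proof}}
\numberwithin{equation}{section}

\title[Haar decompression without amenability]{Haar decompression without amenability:\\ stationary measures on tame flows}
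\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B02, Secondary 37A15, 60B15, 54H15}
\keywords{Tame flows, Ellis semigroup, stationary measures, boundaries}

\begin{document}

\begin{abstract}
Hoffmann and Krupi\'nski showed that the ergodic invariant measures of a tame flow come from the Haar measures of its Ellis groups, by a procedure called decompression. We extend their classification from invariant to stationary measures, so that no amenability is needed. Haar decompressions are constructed for the Ellis groups of every closed subsemigroup of the enveloping semigroup which contains a left translate of the acting group. A stationary measure on a tame flow is ergodic if and only if, on every metrizable factor, almost all of its limit measures are evaluations of such decompressions. An ergodic stationary measure is determined by its support, and every minimal tame flow is uniquely stationary.

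The decompressions lying in a minimal left ideal form its largest proximal factor, which is a point exactly in the amenable case. Using this factor, we prove a version of Glasner's structure theorem for all minimal tame flows, metrizable or not. We also answer a question of Hoffmann and Krupi\'nski by showing that the inclusion of an Ellis group into the enveloping semigroup need not be Haar measurable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Haar decompression beyond invariant measures}
Let $G$ be a discrete group, let $(X,G)$ be a tame flow, and let $E$ be its enveloping semigroup. Each Ellis group $K$ of $E$ is a compact Hausdorff group in the $\tau$-topology. In \cite{HK1}, Hoffmann and Krupi\'nski attach to it a regular probability measure $\mu_K$ on $E$, the \emph{Haar decompression}, by the formula
\begin{equation}\label{eq:dec}
\int_E f\,d\mu_K=\int_K f\,d\hh_K\qquad(f\in C(E)),
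\end{equation}
where $\hh_K$ is normalized Haar measure. Their main theorem says that $\mu_K$ is invariant exactly when the minimal left ideal containing $K$ is amenable, and that the invariant decompressions are all the ergodic invariant measures of $E$. Evaluating them at points of $X$ gives all ergodic invariant measures of $X$.

Many basic tame flows, such as the action of $\mathrm{SL}_2(\mathbb Z)$ on the projective line, have no invariant measure. Stationary measures, on the other hand, always exist. We show that Haar decompression accounts for all the ergodic ones. Two new features appear. The Ellis group becomes random: it is selected by the path of the random walk. Moreover, an ergodic stationary measure can have non-minimal support, and then the Ellis groups of $E$ do not suffice. They have to be replaced by Ellis groups of suitable subsemigroups.

\subsection*{Main results}
Call a closed subsemigroup $T\subseteq E$ \emph{thick} if $p_0G\subseteq T$ for some $p_0\in E$. In particular, $E$ is thick. Our first result provides the compact groups that we need.

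\begin{theorem*}[Theorem~\ref{thm:thick}]
Every Ellis group $K$ of a thick subsemigroup of $E$ is canonically a compact Hausdorff topological group, and \eqref{eq:dec} defines a probability measure $\mu_K$ on $E$.
\end{theorem*}

Let $m$ be a probability measure on $G$ whose support generates $G$ as a semigroup; this forces $G$ to be countable. A measure $\nu$ is \emph{stationary} if $\sum_g m(g)\,g\nu=\nu$. On a metrizable flow it has \emph{limit measures} $\nu_\omega=\lim_n g_1\cdots g_n\nu$, where $\omega=(g_1,g_2,\dots)$ is a sequence of independent elements with law $m$, and $\nu$ is their average. The main result of the paper is the following classification.

\begin{theorem*}[Proposition~\ref{prop:support} and Theorem~\ref{thm:main}]
For a stationary measure $\nu$ on a tame flow $(X,G)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\nu$ is ergodic;
\item every subflow has $\nu$-measure $0$ or $1$;
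\item for every metrizable factor $\pi:X\to Y$, almost every limit measure of $\pi_*\nu$ has the form $(\pi\circ\ev_x)_*\mu_K$, where $x\in X$ and $K$ is an Ellis group of a thick subsemigroup of $E$.
\end{enumerate}
Distinct ergodic stationary measures have distinct supports, and each minimal subflow carries exactly one stationary measure.
\end{theorem*}

If $\nu$ is invariant, then $\nu_\omega=\nu$ and the thick subsemigroup produced by the proof is $E$, so (iii) becomes the description from \cite{HK1}. Metrizable factors appear in (iii) because that is where limit measures are defined. For minimal supports there is a sharper statement, which needs no passage to factors.

\begin{theorem*}[Theorems~\ref{thm:boundary} and~\ref{thm:minimal}]
Let $\CM$ be a minimal left ideal of $E$, and put
$$\CB_\CM:=\{\mu_K:K\subseteq\CM\text{ is an Ellis group}\}.$$
Then $\CB_\CM$ is a closed, minimal and strongly proximal subflow of $\Prob(\CM)$. It is the largest proximal factor of $\CM$, and it is a point if and only if $\CM$ is amenable. For every $m$ as above, $\CB_\CM$ has a unique stationary measure $\beta$, the pair $(\CB_\CM,\beta)$ is an $m$-boundary, and
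$$\nu_\CM:=\int_{\CB_\CM}\mu\,d\beta(\mu)$$
is the unique stationary measure on $\CM$. The stationary measure on a minimal subflow $Z\subseteq X$ is $(\ev_z)_*\nu_\CM$, for any $z\in Z$.
\end{theorem*}

We also show that $\CB_\CM$ embeds into the product of the analogous boundaries of the minimal subflows of $X$. When all of these are points, this is the theorem of \cite{HK1} that hereditary amenability of $X$ implies amenability of $E$. The same boundary governs the topological structure of $X$.

\begin{theorem*}[Theorem~\ref{thm:structure} and Corollary~\ref{cor:structure}]
Every minimal tame flow has a minimal strongly proximal extension which is a highly proximal extension of an isometric extension of $\CB_\CM$. Every minimal tame amenable flow is a highly proximal extension of an equicontinuous flow.
\end{theorem*}

Only the statements involving $m$ require $G$ to be countable.

\subsection*{Examples}
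Appendix~\ref{app:affine} shows that proper thick subsemigroups are needed in the classification, even when $G$ is amenable. Appendix~\ref{app:nonmeas} gives a minimal tame $\mathbb Z$-flow for which the inclusion $K\to E$ is not measurable for the completion of $\hh_K$. This answers \cite[Question~3.9(1)]{HK1}. We do not address the second part of that question.

\subsection*{Relation to earlier work}
The closest work is \cite{HK1} and its sequel \cite{HK2}. For hereditarily amenable tame flows, the sequel identifies $K$ with a Bohr compactification, and one of its proofs identifies $L^2(\CM)$ with the $L^2$-space of that group. The Hilbert space step in Theorem~\ref{thm:thick} is of the same kind. It is also shown in \cite{HK2} that, for a minimal tame amenable flow, the map onto the maximal equicontinuous factor is proximal and is a measure-theoretic isomorphism. The structure theorem for metrizable minimal tame flows is due to Glasner \cite{Gla18}, and \cite{HK2} mentions an ongoing project of Hoffmann and Zucker on its non-metrizable version.

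Minimal left ideals in convolution semigroups of measures on NIP groups were studied by Chernikov and Gannon \cite{CG}, and Lemma~\ref{lem:ideal} is a standard argument of the type used there. For countable NIP groups, Chernikov, Gannon and Krupi\'nski \cite{CGK} built such an ideal from the Haar measure of an Ellis group. We argue in the opposite direction and extract the compact group from the ideal.

Kreidler \cite{Kre} used the Baire class one property of limits of ergodic averages to prove unique ergodicity of metrizable minimal tame systems of amenable semigroups. Proposition~\ref{prop:support} adapts this idea to random walks. The measure $\widetilde\nu$ in the proof of Theorem~\ref{thm:main} is the standard cover of Furstenberg and Glasner \cite{FG}. Unique stationarity on minimal sets was known for particular tame actions, for more general laws $m$ than ours: see \cite{DKN,Mal} for the circle and \cite{BQ14} for semisimple groups acting on projective spaces.

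\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:thick} constructs Haar decompressions in thick subsemigroups, and Section~\ref{sec:boundary} studies the flow $\CB_\CM$. Stationary measures are classified in Section~\ref{sec:stationary}. The structure theorem is proved in Section~\ref{sec:structure}, and the examples are in the Appendix.

\section{Preliminaries}\label{sec:prelim}
Compact spaces are Hausdorff, measures are regular Borel measures, and functions are real-valued. We write $\la f,\rho\ra:=\int f\,d\rho$ and identify a point with its Dirac measure. Throughout, $(X,G)$ is a tame flow, $E:=E(X,G)$, and elements of $G$ are identified with their images in $E$.

\subsection{Fragmented functions and Ellis semigroups}
A function on a compact space is \emph{fragmented} if every nonempty subset has nonempty relatively open subsets on which its oscillation is arbitrarily small. A flow $Y$ is \emph{tame} if $f\circ p$ is fragmented for all $f\in C(Y)$ and $p\in E(Y,G)$.

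\begin{fact}[{\cite[Lemma~2.3]{GM12}, \cite[Lemma~3.1 and Fact~3.2]{HK1}}]\label{fact:frag}
Let $F$ be a bounded fragmented function on a compact space $Y$.
\begin{enumerate}[(1)]
\item $F$ is continuous at the points of a dense $G_\delta$ set.
\item $F$ is measurable for the completion of every $\rho\in\Prob(Y)$.
\item If $F=F'\circ\zeta$, where $\zeta$ is a continuous map onto a compact space, then $F'$ is fragmented.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:tame}
\begin{enumerate}[(1)]
\item Subflows, factors and products of tame flows are tame. If $Y$ is tame, then $\Prob(Y)$ is tame and the restriction map $E(\Prob(Y),G)\to E(Y,G)$ is an isomorphism.
\item Let $Y$ be tame and $f\in C(Y)$. Let $F$ be a pointwise limit on $\Prob(Y)$ of convex combinations of the functions $\rho\mapsto\la f\circ g,\rho\ra$, $g\in G$. Then $F$ is fragmented, and $F(\rho)=\int F(\delta_y)\,d\rho(y)$ for all $\rho\in\Prob(Y)$.
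\end{enumerate}
\end{fact}

For (1), see \cite{GM12} and \cite[Theorem~8.2]{GM13}. For (2), recall that a bounded family of continuous functions on a compact space has only fragmented pointwise limits if and only if it contains no $\ell_1$-sequence \cite[Fact~4.3]{GM12}, and that the latter property passes to convex hulls \cite[Addendum]{Ros}. Fragmented affine functions satisfy the barycentric formula \cite[Theorem~4.21]{LMNS}.

An \emph{$E$-flow} is a flow obtained from $X$ by repeatedly taking subflows, factors, products and spaces of probability measures. For example, $E\subseteq X^X$ is an $E$-flow. Each $E$-flow is tame, $E$ acts on it, the maps $p\mapsto py$ are continuous, and continuous $G$-maps between $E$-flows commute with $E$.

We use the following standard facts about a closed subsemigroup $T\subseteq E$; see \cite{Gla76}. A minimal left ideal $L$ of $T$ is closed, and it is the disjoint union of the groups $eL$, where $e$ ranges over the idempotents of $L$. These groups are the \emph{Ellis groups of $T$}. For $p\in L$ we have $pe=p$, and $pL$ is the Ellis group containing $p$. A nonempty subset $Z$ of an $E$-flow is \emph{$T$-minimal} if $Tz=Z$ for all $z\in Z$. Such a set is closed. The sets $L$ and $Ly$ are $T$-minimal.

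\subsection{Convolution}
Let $Y$ be an $E$-flow. For $s\in\Prob(E)$ and $\rho\in\Prob(Y)$, put
$$s\rho:=\int_E p\rho\,ds(p)\in\Prob(Y).$$
In particular, $sy=(\ev_y)_*s$ for $y\in Y$. Taking $Y=E$ gives a product on $\Prob(E)$.

\begin{lemma}\label{lem:conv}
The map $s\mapsto s\rho$ is continuous and affine, and $(st)\rho=s(t\rho)$. For $f\in C(Y)$, the function $y\mapsto\la f,sy\ra$ is fragmented, and
\begin{equation}\label{eq:bary}
\la f,s\rho\ra=\int_Y\la f,sy\ra\,d\rho(y).
\end{equation}
If $T\subseteq E$ and $Z\subseteq Y$ are closed and $TZ\subseteq Z$, then $\Prob(T)\Prob(Z)\subseteq\Prob(Z)$.
\end{lemma}

\begin{proof}
Continuity in $s$ follows from continuity of $p\mapsto p\rho$. Associativity is clear for $s\in G$, and it extends to all $s$ because the convex hull of $G$ is dense in $\Prob(E)$. By the same density, Fact~\ref{fact:tame}(2) applies to $\rho\mapsto\la f,s\rho\ra$. The last assertion follows by applying \eqref{eq:bary} to functions vanishing on $Z$.
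\end{proof}

For $p\in E$, formula \eqref{eq:bary} reads $\la f,p\rho\ra=\int f\circ p\,d\rho$, which is \cite[Lemma~4.3]{HK1}. We extend the action of $p$ linearly to signed measures. For $\theta\in\Prob(Y)$, the stabilizer $T_\theta:=\{p\in E:p\theta=\theta\}$ is a closed subsemigroup.

\begin{lemma}\label{lem:L2}
There is a homomorphism $p\mapsto V_p$ from $T_\theta$ to the contractions of $L^2(\theta)$, continuous for the weak operator topology, such that $p(\psi\theta)=(V_p\psi)\theta$ for $\psi\in L^2(\theta)$. If $v\in T_\theta$ is idempotent, then $V_v=1$, and $f\circ v=f$ holds $\theta$-almost everywhere for each $f\in C(Y)$.
\end{lemma}

\begin{proof}
For $p\in T_\theta$ we have $\int(f\circ p)^2\,d\theta=\la f^2,\theta\ra$. Hence $f\mapsto f\circ p$ extends to an isometry of $L^2(\theta)$. Let $V_p$ be its adjoint. Then $\la f,p(\psi\theta)\ra=\int f\cdot V_p\psi\,d\theta$ for $f\in C(Y)$. This gives the stated formula, and with it multiplicativity and continuity. Finally, $V_v^*$ is an idempotent isometry, so it is the identity.
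\end{proof}

\subsection{Stationary measures}
Whenever $m$ is mentioned, it is a probability measure on $G$ whose support generates $G$ as a semigroup. A probability measure $\nu$ on a flow is \emph{stationary} if $m\nu=\nu$, and \emph{ergodic} if it is extreme among such measures. Equivalently, $\nu$ is ergodic if it is the only stationary probability measure dominated by a multiple of $\nu$. Stationary measures exist on every flow. They are quasi-invariant, so their supports are subflows.

Let $\mathbb P:=m^{\mathbb N}$, let $S$ be the shift on $G^{\mathbb N}$, and put $w_n:=g_1\cdots g_n$ for $\omega=(g_1,g_2,\dots)$.

\begin{fact}[Furstenberg; see {\cite[Section~2.5]{BQ16}}]\label{fact:limit}
Let $Y$ be a metrizable flow.
\begin{enumerate}[(1)]
\item If $\nu\in\Prob(Y)$ is stationary, then for almost every $\omega$ there is $\nu_\omega\in\Prob(Y)$ such that $w_ng\nu\to\nu_\omega$ for all $g\in G$. Moreover, $\nu=\int\nu_\omega\,d\mathbb P$ and $\nu_\omega=g_1\nu_{S\omega}$ almost surely.
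\item If $\omega\mapsto\rho_\omega\in\Prob(Y)$ is measurable and $\rho_\omega=g_1\rho_{S\omega}$ almost surely, then $\int\rho_\omega\,d\mathbb P$ is stationary and its limit measures are the $\rho_\omega$.
\end{enumerate}
\end{fact}

A flow with a stationary measure is an \emph{$m$-boundary} if, on every metrizable factor, almost all limit measures are Dirac measures.

\section{Haar decompression in thick subsemigroups}\label{sec:thick}
We first find a measure which is invariant on both sides under a given Ellis group. The topology of the group is then read off from its action on the $L^2$-space of this measure.

\begin{definition}
A closed subsemigroup $T\subseteq E$ is \emph{thick} if $p_0G\subseteq T$ for some $p_0\in E$.
\end{definition}

Fix such $T$ and $p_0$, and a minimal left ideal $L$ of $T$. By Lemma~\ref{lem:conv}, $\Prob(T)$ is a compact semigroup with continuous right translations, and $\Prob(L)$ is a closed left ideal in it. Fix a minimal left ideal $I\subseteq\Prob(L)$ of $\Prob(T)$. It is compact and convex, since $I=\Prob(T)r$ for any $r\in I$.

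\begin{lemma}\label{lem:ideal}
We have $rt=r$ for all $r,t\in I$. For every $q\in L$, the set $qI$ is a singleton.
\end{lemma}

\begin{proof}
The continuous affine map $r\mapsto rt$ of $I$ has a fixed point. Its fixed points form a left ideal, so they exhaust $I$.

Let $r_0$ be an extreme point of $I$ and let $t\in I$. Then $r_0=r_0t=\int pt\,dr_0(p)$, and $p\mapsto pt$ maps $T$ continuously into $I$. The only probability measure on $I$ with barycenter $r_0$ is the Dirac measure at $r_0$. Hence $pt=r_0$ for all $p\in\supp(r_0)$. Fix one such $p$. Then $pI=\{r_0\}$ and $L=Tp$, which gives the second assertion.
\end{proof}

The next lemma is a maximum principle, and it is the only place in this section where thickness is used. Elements of $T$ may be discontinuous, so $T$-minimality alone gives no uniform return to open sets. Thickness lets us use the homeomorphisms from $G$ instead.

\begin{lemma}\label{lem:liouville}
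Let $r\in I$ and let $Z$ be a $T$-minimal subset of an $E$-flow $Y$. Then $r\rho$ does not depend on $\rho\in\Prob(Z)$. In particular, $rq=r$ for all $q\in L$.
\end{lemma}

\begin{proof}
Fix $f\in C(Y)$ and put $\varphi(z):=\la f,rz\ra$ for $z\in Z$. Let $c^+$ and $c^-$ be the supremum and the infimum of $\varphi$. By \eqref{eq:bary}, it is enough to prove that $c^+=c^-$.

Put $W:=\overline{GZ}$ and $F(w):=\la f,rp_0w\ra$ for $w\in W$. If $g\in G$ and $y\in Z$, then $p_0gy\in Z$, so $F(gy)=\varphi(p_0gy)\in[c^-,c^+]$. Moreover, $p_0gr\in I$, so Lemma~\ref{lem:ideal} gives $rp_0gr=r$. Hence, for $z\in Z$ and $\rho_z:=rz\in\Prob(Z)$,
\begin{equation}\label{eq:mean}
\int_Z F(gy)\,d\rho_z(y)=\la f,rp_0grz\ra=\varphi(z).
\end{equation}

Let $\varepsilon>0$. As $F$ is fragmented, it has oscillation less than $\varepsilon$ on some nonempty open $U\subseteq W$. Each $z\in Z$ has dense $G$-orbit in $W$, because $Z=Tz\subseteq\overline{Gz}$. By compactness, $Z\subseteq g_1^{-1}U\cup\dots\cup g_n^{-1}U$ for some $g_1,\dots,g_n\in G$.

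Suppose that $\delta:=c^+-\sup_UF>0$. Given $z\in Z$, choose $i$ with $\rho_z(g_i^{-1}U)\geqslant1/n$. Then \eqref{eq:mean} yields
$$c^+-\varphi(z)=\int_Z\bigl(c^+-F(g_iy)\bigr)\,d\rho_z(y)\geqslant\delta/n.$$
This holds for all $z\in Z$, contrary to the definition of $c^+$. Thus $\sup_UF\geqslant c^+$, and symmetrically $\inf_UF\leqslant c^-$. Therefore $c^+-c^-\leqslant\varepsilon$.

For the last assertion, take $Z=L$ and use $rr=r$.
\end{proof}

\begin{theorem}\label{thm:thick}
Let $T$ be thick, let $L$ be a minimal left ideal of $T$, let $e\in L$ be an idempotent, and put $K:=eL$. Give $K$ the quotient topology defined by the map $\zeta:\overline K\to K$, $\zeta(p):=ep$.
\begin{enumerate}[(1)]
\item $K$ is a compact Hausdorff topological group, and $f|_K$ is fragmented for every $f\in C(E)$. Hence \eqref{eq:dec} defines a measure $\mu_K\in\Prob(\overline K)$.
\item For every $p\in L$, we have $p\mu_K=\mu_{pL}$ and $\mu_Kp=\mu_K$.
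\item If $Z$ is a $T$-minimal subset of an $E$-flow, then $\mu_Kz$ does not depend on $z\in Z$. Every $T$-invariant probability measure on $Z$ is equal to $\mu_Kz$.
\item The operators $V_k$, $k\in K$, form a faithful strongly continuous representation of $K$ on $L^2(\mu_K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma$ be the unique element of $eI$, and put $C:=\overline K\subseteq L$. For $k\in K$ we have $k\sigma=ek\sigma\in eI$, so $k\sigma=\sigma$. By continuity, $C\subseteq T_\sigma$. Lemma~\ref{lem:liouville} gives $\sigma q=\sigma$ for all $q\in L$.

If $f$ vanishes on $C$, then $\la f,\sigma\ra=\la f,e\sigma\ra=\int_Lf(eq)\,d\sigma(q)=0$. So $\sigma$ is concentrated on $C$. The set $C$ is a semigroup: for $p,q\in C$ we have $pq=p(eq)$, and right translation by $eq\in K$ preserves $K$, hence also $C$.

Apply Lemma~\ref{lem:L2} to $\sigma$, and put $\chi(p):=V_p$ for $p\in C$. Since $V_e=1$, we have $\chi=\chi\circ\zeta$. So $\Gamma:=\chi[C]=\chi[K]$ is a group of contractions containing $1$, and therefore a group of orthogonal operators. On such operators the weak and strong operator topologies agree. Thus $\Gamma$ is a compact Hausdorff topological group, and $\chi:C\to\Gamma$ is a continuous epimorphism. The measure $\chi_*\sigma$ is right invariant, so it is $\hh_\Gamma$.

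\setcounter{clm}{0}
\begin{clm}
$\chi$ is injective on $K$.
\end{clm}

\begin{clmproof}
Let $n\in K$ satisfy $\chi(n)=1$. Fix $f\in C(E)$ and put $h(p):=f(pn)-f(p)$, so that $h\in C(E)$. For a continuous probability density $a$ on $\Gamma$, put $\sigma_a:=(a\circ\chi)\sigma$. If $q\in C$, then $\sigma q=\sigma$ implies that $\sigma_aq$ has density $p\mapsto a(\chi(p)\chi(q)^{-1})$ with respect to $\sigma$. In particular, $\sigma_aq$ depends only on $\chi(q)$. Hence $\sigma_aqn=\sigma_aq$, and so $\la h,\sigma_aq\ra=0$.

Let $\psi$ be a bounded probability density with respect to $\sigma$. Integrating the last equality against $\psi\sigma$ and using \eqref{eq:bary}, we get
$$0=\la h,\sigma_a(\psi\sigma)\ra=\int_\Gamma\Bigl(\int h\cdot\gamma\psi\,d\sigma\Bigr)a(\gamma)\,d\hh_\Gamma(\gamma).$$
The inner integral is continuous in $\gamma$. Letting $a$ concentrate at the identity gives $\int h\psi\,d\sigma=0$. As $\psi$ is arbitrary and $h$ is continuous, $h$ vanishes on $\supp(\sigma)$. As $f$ is arbitrary, $qn=q$ for all $q\in\supp(\sigma)$. Then $(eq)n=eq$ in the group $K$, so $n=e$.
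\end{clmproof}

Thus $\chi|_K:K\to\Gamma$ is a group isomorphism. It is a homeomorphism, because $\chi=\chi|_K\circ\zeta$ is a quotient map. For $f\in C(E)$, the function $f|_K\circ\zeta:p\mapsto f(ep)$ is fragmented on $C$. By Fact~\ref{fact:frag}, $f|_K$ is fragmented and $\hh_K$-measurable. Since $\zeta_*\sigma=\hh_K$,
$$\int_Kf\,d\hh_K=\int_Cf(ep)\,d\sigma(p)=\la f,e\sigma\ra=\la f,\sigma\ra.$$
So $\mu_K=\sigma$, and (1) and (4) follow.

The same argument shows that $vI=\{\mu_{vL}\}$ for every idempotent $v\in L$. If $p\in vL$, then $p\sigma=vp\sigma\in vI$. This completes the proof of (2). Finally, (3) follows from Lemma~\ref{lem:liouville}, since a $T$-invariant measure $\theta$ satisfies $\mu_K\theta=\theta$.
\end{proof}

\begin{remark}\label{rem:tau}
Let $T=E$. The map $\zeta$ is continuous for the $\tau$-topology \cite[Lemma~3.1]{KPR}, which is Hausdorff by \cite[Lemma~3.3]{HK1}, based on \cite{Gla18,CGK,BZ}. So our topology is the $\tau$-topology, and $\mu_K$ is the Haar decompression of \cite{HK1}. The proof of Theorem~\ref{thm:thick} does not depend on these results.
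\end{remark}

\section{The boundary of Haar decompressions}\label{sec:boundary}
We now take $T=E$. Fix a minimal left ideal $\CM$ of $E$ and an idempotent $u\in\CM$, put $K:=u\CM$, and let $\CB_\CM$ be the set of Haar decompressions of the Ellis groups contained in $\CM$. Recall that a flow is \emph{strongly proximal} if the orbit closure of every probability measure on it contains a Dirac measure.

\begin{theorem}\label{thm:boundary}
\begin{enumerate}[(1)]
\item $\CB_\CM$ is a minimal strongly proximal subflow of $\Prob(\CM)$, and $b(p):=\mu_{p\CM}$ defines a factor map $b:\CM\to\CB_\CM$.
\item Every factor map from $\CM$ onto a proximal flow factors through $b$.
\item $\CB_\CM$ is a singleton if and only if $\CM$ is amenable.
\item If $\mu,\mu'\in\CB_\CM$ and $\mu x=\mu'x$ for all $x\in X$, then $\mu=\mu'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{thm:thick}(2), $b(p)=p\mu_K$. So $b$ is continuous and equivariant, and its image is a minimal subflow. Also $u\,b(p)=b(up)=\mu_K$ for all $p\in\CM$. By \eqref{eq:bary}, $u$ sends every probability measure on $\CB_\CM$ to the Dirac measure at $\mu_K$.

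(2) Let $\varphi:\CM\to Y$ be such a map, and let $k\in K$. The pair $(\varphi(k),\varphi(u))$ is fixed by $u$, so its orbit closure is minimal. This orbit closure meets the diagonal, hence $\varphi(k)=\varphi(u)$. It follows that $\varphi$ is constant on $pK=p\CM$ for every $p\in\CM$. By \eqref{eq:dec}, $\varphi_*b(p)=\delta_{\varphi(p)}$, so $b(p)$ determines $\varphi(p)$.

(3) If $\CB_\CM$ is a singleton, then $\mu_K$ is invariant. Conversely, by Theorem~\ref{thm:thick}(3), an invariant measure on $\CM$ equals $\mu_Ku=\mu_K$, and then $\CB_\CM=\{\mu_K\}$.

(4) Write $\mu'=\mu_{v\CM}$ with $v\in\CM$ idempotent, so that $v\mu=v\mu'=\mu'$. Let $\bar x\in X^n$. The marginals $\mu x_i=\mu'x_i$ of $\mu\bar x$ are fixed by $v$. By Lemma~\ref{lem:L2}, for $f_1,\dots,f_n\in C(X)$ we have
$$\prod_if_i(vy_i)=\prod_if_i(y_i)\qquad\text{for $\mu\bar x$-almost every }\bar y.$$
Hence $\mu'\bar x=v\mu\bar x=\mu\bar x$. A measure on $E\subseteq X^X$ is determined by its finite-dimensional marginals, so $\mu'=\mu$.
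\end{proof}

\begin{remark}\label{rem:BZ}
For a minimal $E$-flow $Z$, put $\CB_Z:=\{\mu z:\mu\in\CB_\CM\}\subseteq\Prob(Z)$. By Theorem~\ref{thm:thick}(3), this factor of $\CB_\CM$ does not depend on $z\in Z$, and it is a point when $Z$ is amenable. For $x\in X$ we have $\mu x=\mu(ux)$, and $ux$ lies in a minimal subflow. Thus Theorem~\ref{thm:boundary}(4) embeds $\CB_\CM$ into $\prod_Z\CB_Z$, where $Z$ ranges over the minimal subflows of $X$. If $X$ is hereditarily amenable, then $\CB_\CM$ is a point and $E$ is amenable, as in \cite[Corollary~5.6]{HK1}.
\end{remark}

\section{Stationary measures on tame flows}\label{sec:stationary}
We begin by showing that ergodicity can be tested on closed invariant sets. We then identify the limit measures, first for arbitrary supports and then for minimal ones.

\subsection{Supports and unique stationarity}

\begin{proposition}\label{prop:support}
A stationary measure $\nu$ on a tame flow is ergodic if and only if every subflow has $\nu$-measure $0$ or $1$. An ergodic stationary measure is determined by its support. Every minimal tame flow carries exactly one stationary measure.
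\end{proposition}

\begin{proof}
We may take the flow to be $X$. The restriction of $\nu$ to a subflow is fixed by $m$, so ergodicity implies the zero-one law.

Regard $m$ as an element of $\Prob(E)$, and let $s$ be a cluster point of the averages $\frac1n\sum_{k=1}^nm^k$. Then $sm=s$, and $s\rho=\rho$ for every stationary $\rho$. Fix $f\in C(X)$ and put $F(x):=\la f,sx\ra$. By Lemma~\ref{lem:conv}, $F$ is fragmented, and
\begin{equation}\label{eq:harm}
F(x)=\sum_gm(g)F(gx),\qquad\int F\,d\rho=\la f,\rho\ra\quad\text{for stationary }\rho.
\end{equation}
Expanding the square gives $\sum_gm(g)\int(F(gx)-F(x))^2\,d\nu(x)=0$. Since $m$ is generating and $\nu$ is quasi-invariant, $F$ is constant on the orbit of $\nu$-almost every point.

Assume that $\nu$ satisfies the zero-one law, and put $Z:=\supp(\nu)$. Choose a point of continuity $z$ of $F|_Z$, and put $c:=F(z)$. Given $\varepsilon>0$, let $U$ be an open neighbourhood of $z$ in $Z$ on which $|F-c|<\varepsilon$. The closed invariant set $Z\setminus GU$ has measure less than $1$, so it is null. Hence $|F-c|<\varepsilon$ almost everywhere. Thus $F=c$ almost everywhere.

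By \eqref{eq:harm}, $\la f,\rho\ra=c$ for every stationary probability measure $\rho$ dominated by a multiple of $\nu$. So $\nu$ is ergodic. The number $c=\la f,\nu\ra$ was chosen using only $f$, $s$ and $Z$, so $Z$ determines $\nu$. On a minimal flow, every stationary measure has full support and satisfies the zero-one law, which gives the last assertion.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $\nu$ be a stationary measure on the tame flow $(X,G)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\nu$ is ergodic;
\item every subflow of $X$ has $\nu$-measure $0$ or $1$;
\item for every metrizable factor $\pi:X\to Y$ and almost every $\omega$, there are $x\in X$ and an Ellis group $K$ of a thick subsemigroup of $E$ such that
$$(\pi_*\nu)_\omega=(\pi\circ\ev_x)_*\mu_K.$$
\end{enumerate}
In \textup{(iii)}, one can take for $K$ any Ellis group of the stabilizer of $(\pi_*\nu)_\omega$ in $E$.
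\end{theorem}

\begin{proof}
Conditions (i) and (ii) are equivalent by Proposition~\ref{prop:support}.

Assume (ii), fix $\pi:X\to Y$, and put $\lambda:=\pi_*\nu$. The zero-one law passes to factors, so $\lambda$ is ergodic. Let $\Lambda\in\Prob(\Prob(Y))$ be the law of $\lambda_\omega$, and define a measure on $\Prob(Y)\times Y$ by
$$\widetilde\nu:=\int\delta_\theta\otimes\theta\,d\Lambda(\theta).$$
By Fact~\ref{fact:limit}, $\Lambda$ and $\widetilde\nu$ are stationary, with limit measures $\delta_{\lambda_\omega}$ and $\delta_{\lambda_\omega}\otimes\lambda_\omega$. Put $B:=\supp(\Lambda)$ and $W:=\supp(\widetilde\nu)$. Both are metrizable $E$-flows.

\setcounter{clm}{0}
\begin{clm}
Almost every point of $W$ has dense orbit in $W$, and almost every point of $B$ has dense orbit in $B$.
\end{clm}

\begin{clmproof}
Let $\rho\leqslant c\widetilde\nu$ be a stationary probability measure. Then $\rho_\omega\leqslant c\,\delta_{\lambda_\omega}\otimes\lambda_\omega$, so the first marginal of $\rho_\omega$ is $\delta_{\lambda_\omega}$. The second marginal of $\rho$ is stationary and at most $c\lambda$, so it equals $\lambda$. Hence the second marginal of $\rho_\omega$ is $\lambda_\omega$. Thus $\rho_\omega=\widetilde\nu_\omega$ almost surely, and $\rho=\widetilde\nu$.

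So $\widetilde\nu$ is ergodic, and $\widetilde\nu(GU)=1$ for each nonempty $U$ in a countable base of $W$. This proves the first assertion. The second follows by projecting to $B$.
\end{clmproof}

\begin{clm}
For $\Lambda$-almost every $\theta$, the stabilizer $T_\theta$ is thick.
\end{clm}

\begin{clmproof}
Choose one path $\omega$ such that $\theta':=\lambda_\omega$ has dense orbit in $B$ and $w_n\Lambda\to\delta_{\theta'}$. Let $p\in E$ be a cluster point of $(w_n)$. Then $p\Lambda=\delta_{\theta'}$. Applying \eqref{eq:bary} to the distance from $\theta'$, we see that $p\theta=\theta'$ for $\Lambda$-almost every $\theta$. As $G$ is countable and $\Lambda$ is quasi-invariant, almost every $\theta\in B$ satisfies $pg\theta=\theta'$ for all $g\in G$. For such $\theta$, choose $q\in E$ with $q\theta'=\theta$. Then $qpG\subseteq T_\theta$.
\end{clmproof}

By the two claims, $\Lambda$-almost every $\theta$ has the following properties: $T:=T_\theta$ is thick, and $E(\theta,y)=W$ for $\theta$-almost every $y\in Y$. Fix such a $\theta$. It is concentrated on the fibre $W_\theta:=\{y:(\theta,y)\in W\}$.

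Let $K=eL$ be any Ellis group of $T$. Since $Y$ is metrizable, Lemma~\ref{lem:L2} shows that $ey=y$ for $\theta$-almost every $y$. Choose $y$ with $ey=y$ and $E(\theta,y)=W$. An element of $E$ maps $(\theta,y)$ into the fibre over $\theta$ exactly when it belongs to $T$. Hence
$$W_\theta=Ty=Tey=Ly,$$
and this set is $T$-minimal. The measure $\theta$ is $T$-invariant, so Theorem~\ref{thm:thick}(3) gives $\theta=\mu_Ky$. Choosing $x\in\pi^{-1}(y)$, we obtain (iii).

Now assume (iii), and suppose that $0<\nu(D)<1$ for some subflow $D$. Choose $f\in C(X,[0,1])$ vanishing on $D$ with $\la f,\nu\ra>0$. Let $Y\subseteq[0,1]^G$ be the image of $X$ under $\pi(x):=(f(gx))_{g\in G}$, and put $\lambda:=\pi_*\nu$. The zero sequence $o$ is a fixed point of the metrizable factor $Y$, and $0<\lambda(\{o\})<1$.

For almost every $\omega$, write $\lambda_\omega=\mu_Ky$ with $y\in Y$. Take functions $f_n\in C(Y)$ decreasing to the indicator of $\{o\}$. Then
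$$\lambda_\omega(\{o\})=\lim_n\int_Kf_n(ky)\,d\hh_K(k)=\hh_K(\{k:ky=o\}).$$
Since $K$ is a group and $o$ is fixed by $E$, the last set is empty or equal to $K$. So $\lambda_\omega(\{o\})\in\{0,1\}$. The function $\omega\mapsto\lambda_\omega(\{o\})$ is shift invariant, hence almost surely equal to its mean $\lambda(\{o\})$. This contradiction proves (ii).
\end{proof}

\subsection{Minimal supports}
For minimal supports, the Ellis groups of $E$ are enough.

\begin{theorem}\label{thm:minimal}
Let $\CM$ be a minimal left ideal of $E$, and let $\beta$ be the unique stationary measure on $\CB_\CM$.
\begin{enumerate}[(1)]
\item $\nu_\CM:=\int\mu\,d\beta(\mu)$ is the unique stationary measure on $\CM$. The unique stationary measure on a minimal $E$-flow $Z$ is $\nu_\CM z$, for any $z\in Z$.
\item $(\CB_\CM,\beta)$ is an $m$-boundary. If $Z$ is metrizable, then almost every limit measure of $\nu_\CM z$ is $\mu_Kz$ for some Ellis group $K\subseteq\CM$.
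\item $\nu_\CM$ is invariant if and only if $\CB_\CM=\{\nu_\CM\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The barycenter of a stationary measure is stationary, and $\ev_z:\CM\to Z$ is a factor map. So (1) follows from Proposition~\ref{prop:support}. Part (3) follows from Theorem~\ref{thm:boundary}(3).

For (2), let $B$ be a metrizable factor of $\CB_\CM$, and let $\rho$ be the image of $\beta$. Take $\omega$ such that $w_ng\rho\to\rho_\omega$ for all $g\in G$, and let $p\in E$ be a cluster point of $(w_n)$. Then $pg\rho=\rho_\omega$ for all $g$. By Fact~\ref{fact:frag}(1), applied to countably many functions $f\circ p$, the map $p:B\to B$ has a point of continuity $y$. As $B$ is minimal and strongly proximal, there are $h_i\in G$ with $h_i\rho\to\delta_y$. For $f\in C(B)$, the function $f\circ p$ is bounded and continuous at $y$, so
$$\la f,\rho_\omega\ra=\int f\circ p\,d(h_i\rho)\longrightarrow f(py).$$
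Hence $\rho_\omega=\delta_{py}$.

If $Z$ is metrizable, take $B=\CB_Z$. Then $\nu_\CM z$ is the barycenter of $\rho$. Its limit measures are the barycenters of the Dirac measures $\rho_\omega$, so they belong to $\CB_Z$.
\end{proof}

Thus the ergodic stationary measures on $E$ with minimal support are exactly the measures $\nu_\CM$. Ergodic invariant measures have minimal support by \cite[Proposition~4.4]{HK1}, so their classification in \cite{HK1} is, for countable $G$, the case described in part (3).

\section{The structure of minimal tame flows}\label{sec:structure}
In this section $G$ is again arbitrary. A factor map of minimal flows is \emph{highly proximal} if every nonempty open set contains a fibre. For metrizable flows this means that it is almost one-to-one. A factor map is \emph{strongly proximal} if every probability measure on a fibre has a Dirac measure in its orbit closure. A \emph{group extension} is the quotient map for a free, jointly continuous action of a compact group commuting with $G$. Dividing the top flow by a closed subgroup gives an \emph{isometric extension} of the base.

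\begin{theorem}\label{thm:structure}
Let $K=u\CM$ be an Ellis group of $E$. The map $b:\CM\to\CB_\CM$ factors as
$$\CM\xrightarrow{\ \pi\ }Q\longrightarrow\CB_\CM,$$
where $\pi$ is highly proximal and $Q\to\CB_\CM$ is a group extension with group $K$. Moreover, $\pi(pk)=\pi(p)k$ for $k\in K$, and $\pi(p)=\pi(q)$ implies $up=uq$.
\end{theorem}

\begin{proof}
Put $\sigma:=\mu_K$, and let $\Psi$ be the set of bounded probability densities with respect to $\sigma$. Define
$$\pi(p):=\bigl(p(\psi\sigma)\bigr)_{\psi\in\Psi}\in\Prob(\CM)^\Psi,\qquad Q:=\pi[\CM].$$
This is a factor map, and $b$ is its coordinate $\psi=1$. If $\pi(p)=\pi(q)$, then $V_{up}=V_{uq}$, so $up=uq$ by Theorem~\ref{thm:thick}(4).

For $k\in K$ we have $pk(\psi\sigma)=p((V_k\psi)\sigma)$ and $V_k\psi\in\Psi$. Hence $\pi(p)k:=\pi(pk)$ is a well-defined action of $K$ commuting with $G$. It is free by the previous paragraph. It is jointly continuous because $k\mapsto V_k\psi$ is continuous in $L^1(\sigma)$. Its orbits lie in fibres over $\CB_\CM$, as $k\sigma=\sigma$. Conversely, suppose that $p\sigma=q\sigma=:\theta$, and let $v$ be the identity of the group $p\CM=pK$. Then $v\theta=\theta$. By Lemma~\ref{lem:L2}, $v$ fixes the measures $q(\psi\sigma)$, which have bounded densities with respect to $\theta$. So $\pi(q)=\pi(vq)\in\pi(p)K$. Thus $Q\to\CB_\CM$ is a group extension.

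Let $U\subseteq\CM$ be nonempty and open. We must find a fibre of $\pi$ inside $U$. Choose $f\in C(\CM,[0,1])$ which vanishes outside $U$ and equals $1$ on a nonempty open set $U_0$. For $p\in\CM$, define $\varphi_p(k):=f(pk)$ on $K$. Then $\varphi_p(\zeta(q))=f(pq)$ for $q\in\overline K$, so $\varphi_p$ is fragmented by Fact~\ref{fact:frag}(3). For a nonempty open $O\subseteq K$, put
$$A_O:=\{p\in\CM:\varphi_p\geqslant\tfrac12\text{ almost everywhere on }O\}.$$
We have $p\in A_O$ if and only if $\la f,p(\psi\sigma)\ra\geqslant\frac12$ for all $\psi\in\Psi$ vanishing outside $\zeta^{-1}[O]$. So $A_O$ is the preimage of a closed subset of $Q$.

Let $\mathcal D$ be the union of the supports of the measures in $\CB_\CM$. It is $G$-invariant, hence dense in $\CM$. If $q\in\supp(p\sigma)$, then $q\in\overline{pK}$, and so $q\sigma=p\sigma$.

\setcounter{clm}{0}
\begin{clm}
If $(p\sigma)(U_0)>0$, then $p\in A_O$ for some $O$.
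\end{clm}

\begin{clmproof}
Put $\theta:=p\sigma$ and $D:=\supp(\theta)$. By Theorem~\ref{thm:thick}(2), $D$ is invariant under right translations by $K$. This action on $D$ is minimal, since $D=\supp(q\sigma)\subseteq\overline{qK}$ for every $q\in D$. Define $\xi:D\to K$ by $\pi(q)=\pi(p)\xi(q)$. It is continuous and commutes with right translations. Let $v$ be the identity of $pK$. From $up\,\xi(q)=uq$ we get $p\,\xi(q)=vq$. By Lemma~\ref{lem:L2},
\begin{equation}\label{eq:ae}
\varphi_p(\xi(q))=f(vq)=f(q)\qquad\text{for $\theta$-almost every }q.
\end{equation}

Choose a closed set $D_0\subseteq D\cap U_0$ with nonempty interior in $D$. Finitely many right translates of $D_0$ cover $D$, so $\xi[D_0]$ has nonempty interior in $K$. Choose a nonempty open $O\subseteq\xi[D_0]$ on which $\varphi_p$ has oscillation less than $\frac12$. By \eqref{eq:ae} and continuity, $f$ maps the open subset $\xi^{-1}[O]$ of $D$ into the closure of $\varphi_p[O]$. This subset meets $U_0$, so that closure contains $1$. Hence $\varphi_p\geqslant\frac12$ on $O$.
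\end{clmproof}

\begin{clm}
There are a nonempty open $W\subseteq Q$ and an open neighbourhood $O$ of $u$ in $K$ such that $\pi^{-1}[W]\subseteq A_O$.
\end{clm}

\begin{clmproof}
The map $p\mapsto\varphi_p\in L^2(K)$ is weakly continuous, and $\|\varphi_p\|^2=\la f^2,p\sigma\ra$ is continuous. So the map is norm continuous, and its image is separable. By the Peter--Weyl theorem, there is a closed normal subgroup $N$ of $K$ such that $K/N$ is metrizable and all $\varphi_p$ are $N$-invariant as elements of $L^2(K)$. Then $A_O=A_{ON}$. Hence in Claim~1 we may take $O$ to be the preimage of a member of a countable base of $K/N$.

The condition $(p\sigma)(U_0)>0$ defines an open subset of $Q$, which is nonempty because $\mathcal D$ is dense. This subset is covered by countably many closed sets $\pi[A_O]$. By Baire's theorem, one of them has nonempty interior. Finally, $A_Ok=A_{k^{-1}O}$, so translating by some $k\in O$ gives $u\in O$.
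\end{clmproof}

Let $p\in\mathcal D\cap\pi^{-1}[W]$, so that $p\in\supp(p\sigma)$. For $h\in C(\CM)$,
$$\la h,p\sigma\ra=\int_Oh(pk)\,d\hh_K(k)+\int_{K\setminus O}h(pk)\,d\hh_K(k).$$
The first summand defines a measure concentrated on $\{f\geqslant\frac12\}$. The second defines a measure concentrated on the closed set $\pi^{-1}[\pi(p)(K\setminus O)]$, which omits $p$ because the action is free. Therefore $f(p)\geqslant\frac12$. By density of $\mathcal D$, we have $f\geqslant\frac12$ on $\pi^{-1}[W]$. Hence $\pi^{-1}[W]\subseteq U$.
\end{proof}

\begin{cor}\label{cor:structure}
Let $(X,G)$ be minimal and tame. There are factor maps of minimal flows
$$X\longleftarrow\widetilde X\longrightarrow Q/H\longrightarrow\CB_\CM$$
which are, from left to right, strongly proximal, highly proximal and isometric. If $X$ is amenable, then $\widetilde X=X$ and $Q/H$ is equicontinuous.
\end{cor}

\begin{proof}
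Choose $x\in X$ with $ux=x$. The subgroup $H:=\{k\in K:kx=x\}$ is $\tau$-closed \cite[Chapter~IX]{Gla76}, so it is closed by Remark~\ref{rem:tau}. Let $\widetilde X\subseteq\CB_\CM\times X$ be the image of $\CM$ under $p\mapsto(b(p),px)$. The projection $\widetilde X\to X$ is strongly proximal, since $u$ maps each of its fibres to a point.

If $p$ and $q$ have the same image in $\widetilde X$, then $\pi(q)=\pi(p)k$ for some $k\in K$. Hence $uq=upk$, and $upx=uqx$ gives $k\in H$. So $\pi$ induces a factor map $\widetilde X\to Q/H$. The preimage in $\CM$ of a nonempty open subset of $\widetilde X$ is right $H$-invariant and contains some fibre $\pi^{-1}(z)$. It therefore contains $\pi^{-1}[zH]$. Thus the induced map is highly proximal.

If $X$ is amenable, then $\CB_\CM$ is a point by Remark~\ref{rem:BZ}. So $\widetilde X=X$, and $Q$ is a copy of $K$ on which $G$ acts by left translations.
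\end{proof}

\appendix
\section{Examples}

\subsection{Proper thick subsemigroups are needed}\label{app:affine}
Let $G$ be the solvable group generated by $x\mapsto2x$ and $x\mapsto x+1$, acting on $X:=\mathbb R\cup\{\infty\}$. By Helly's selection theorem, every sequence in $G$ has a pointwise convergent subsequence, so the flow is tame. Its only minimal subflow is $\{\infty\}$. Hence $\mu_Kx=\delta_\infty$ for every $x\in X$ and every Ellis group $K$ of $E$.

Write $g(x)=a_gx+b_g$, and choose a finitely supported generating $m$ with $\sum_gm(g)\log a_g<0$. By the law of large numbers, the series
$$\xi(\omega):=\sum_{n\geqslant1}a_{g_1}\cdots a_{g_{n-1}}b_{g_n}$$
converges almost surely, and $\xi(\omega)=g_1\xi(S\omega)$. By Fact~\ref{fact:limit}(2), the law $\nu$ of $\xi$ is stationary, with limit measures $\delta_{\xi(\omega)}$. A stationary probability measure dominated by a multiple of $\nu$ has the same limit measures, so $\nu$ is ergodic. These limit measures differ from $\delta_\infty$, so they do not come from Ellis groups of $E$. Also $\supp(\delta_\infty)\subsetneq\supp(\nu)$, so the supports of distinct ergodic stationary measures need not be disjoint.

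\subsection{A non-measurable inclusion of an Ellis group}\label{app:nonmeas}

\begin{proposition}
There are a minimal tame $\mathbb Z$-flow, an Ellis group $K$ of its enveloping semigroup $E$, and an open set $O\subseteq E$ such that $O\cap K$ is not measurable for the completion of $\hh_K$.
\end{proposition}

\begin{proof}
Let $G\cong\mathbb Z$ be a dense subgroup of $\mathbb T=\mathbb R/\mathbb Z$. Let $\mathcal A$ be the algebra of bounded functions on $\mathbb T$ which are continuous outside a finite set, regarded as a subalgebra of $L^\infty(\mathbb T)$. Let $X$ be the Gelfand spectrum of its norm closure, with $G$ acting by translations, and let $\pi:X\to\mathbb T$ be the natural factor map. If $f\in\mathcal A$ is continuous at $\pi(x)$, then its Gelfand transform satisfies $\hat f(x)=f(\pi(x))$. It follows that each nonempty open subset of $X$ contains the preimage of an arc, so $X$ is minimal.

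If $g_n\in G$, $g_n\to t$ and $g_n\neq t$, then for every $f\in\mathcal A$ and $x\in X$,
\begin{equation}\label{eq:germ}
\hat f(g_nx)=f(\pi(x)+g_n)\qquad\text{for all large }n.
\end{equation}
This sequence converges unless $\pi(x)+t$ is one of the finitely many discontinuities of $f$, and a subsequence converges on those finitely many fibres as well. Thus every sequence of translates of $\hat f$ has a pointwise convergent subsequence, and $X$ is tame.

Fix a closed nowhere dense set $A\subseteq\mathbb T$ of positive measure. For $\bar a\in A^k$, the set of $t$ such that $a_i+t\notin A$ for all $i$ is open and dense. By compactness of $A^k$, there is a finite set $F_k\subseteq G\setminus\{0\}$, within distance $1/k$ of $0$, which contains such a $t$ for every $\bar a\in A^k$. List the sets $F_1,F_2,\dots$ consecutively as a sequence $t_n\to0$. All finite intersections of the sets
$$S_a:=\{n:a+t_n\notin A\}\qquad(a\in A)$$
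are infinite. So some nonprincipal ultrafilter $\mathcal U$ contains all of them. Put $u:=\lim_{\mathcal U}t_n\in E$.

By \eqref{eq:germ}, $\hat f(ux)=\lim_{\mathcal U}f(\pi(x)+t_n)$. Hence $ux$ depends only on $\pi(x)$, and $\pi(ux)=\pi(x)$. Let $\chi:E\to\mathbb T$ be the epimorphism induced by $\pi$. Then $u$ is idempotent, and $up$ depends only on $\chi(p)$; denote it by $u_{\chi(p)}$. If $\chi(q)=-\chi(p)$, then $uqp=u$, so $Eu$ is a minimal left ideal. Its Ellis group is $K=\{u_t:t\in\mathbb T\}$. Since $\chi=\chi\circ\zeta$ on $\overline K$, the bijection $u_t\mapsto t$ is continuous, and so it identifies the compact group $K$ with $\mathbb T$.

For $a\in A$, the sets $\{a+t_n:n\in S_a\}$ and $A\setminus\{a\}$ are disjoint and closed in $\mathbb T\setminus\{a\}$. Choose a continuous $f_a:\mathbb T\setminus\{a\}\to[0,1]$ equal to $1$ on the first set and to $0$ on the second. Then $f_a\in\mathcal A$. Fix $x_0\in\pi^{-1}(0)$. We have $\hat f_a(u_ax_0)=\lim_{\mathcal U}f_a(a+t_n)=1$, whereas $\hat f_a(u_{a'}x_0)=f_a(a')=0$ for $a'\in A\setminus\{a\}$.

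Take a Lebesgue non-measurable set $N\subseteq A$, and put
$$O:=\bigcup_{a\in N}\{p\in E:\hat f_a(px_0)>\tfrac12\}.$$
This set is open, and $\{a\in A:u_a\in O\}=N$. Hence $O\cap K$ is not measurable.
\end{proof}

\end{document}
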